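\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\F{\mathcal F}
\def\til{\widetilde}
\def\vol{\operatorname{vol}}
\def\Isom{\operatorname{Isom}}
\def\supp{\operatorname{supp}}

\begin{document}

\title{Edges of efficient cycles and the foliated Gromov norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Calegari's theorem that the foliated Gromov norm of an
asymptotically separated foliation of a closed hyperbolic manifold is strictly
larger than the ordinary Gromov norm. Earlier proofs determine where the
simplices of a nearly minimal cycle lie, by means of homogeneous dynamics. We
locate only the edges, for which a counting argument and a rescaling suffice.
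The proof uses no ergodic theory and is the same in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A fundamental cycle of a closed hyperbolic manifold can have nearly minimal
$L_1$ norm only if most of its simplices are nearly regular and ideal. In
dimension at least $3$ this is very restrictive, since a regular ideal simplex
determines its neighbors by reflection. Gromov's proof of Mostow rigidity rests
on this fact (see \cite{Th}), and D. Jungreis \cite{Ju} went on to show that
nearly minimal cycles become equidistributed among all regular ideal simplices.

D. Calegari \cite{Ca} applied this rigidity to foliations. He defined a norm
$\|([M],\F)\|_{FG}$ by admitting only cycles transverse to a foliation $\F$, and
showed that it can differ from the Gromov norm $\|[M]\|_G$. The purpose of this
paper is to give a simpler proof of that result, which is Theorem 2.4.5 of
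\cite{Ca}:

\vskip 12pt
\noindent{\bf Theorem \ref{main}} (Calegari){\bf .}
{\it If $\F$ is an asymptotically separated foliation of a closed oriented
hyperbolic manifold $M^n$, then
$$\|[M]\|_G<\|([M],\F)\|_{FG}.$$}

Here {\em asymptotically separated} means that some leaf in the universal cover
separates two open half--spaces of $\H^n$. We do not assume that $\F$ is taut
or co--orientable. The theorem will follow from a statement in which no
foliation appears:

\vskip 12pt
\noindent{\bf Theorem \ref{edges}.}
{\it Let $M^n$ be closed, oriented and hyperbolic, with $n\ge3$, and let $U,V$
be open half--spaces in $\H^n$. There is an $\epsilon>0$ such that every
fundamental cycle of norm less than $\|[M]\|_G+\epsilon$ contains a simplex
which has a lift with one vertex in $U$ and another in $V$.}
\vskip 12pt

The proof in \cite{Ca} goes through a stronger statement: {\em every} regular
ideal simplex is approximated by simplices of nearly minimal cycles. For $n>3$
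this comes from the density of the group generated by the reflections of a
regular ideal simplex. For $n=3$ that group is discrete, and \cite{Ca} appeals to
the work of Jungreis and Ratner. T. Kuessner \cite{Ku} treats finite volume
manifolds as well, using limit measures and the ergodic theory of unipotent
actions; see also \cite{FGM}.

Our observation is that for edges none of this is needed. Put one vertex of a
regular ideal simplex at $\infty$ and reflect repeatedly in the vertical faces.
The edges so obtained run from $\infty$ to a coarsely dense subset of $\R^{n-1}$.
After rescaling, this subset becomes dense, and since $M$ is compact the
rescaling can be done by deck transformations up to a bounded error. This is
Lemma~\ref{reach}, and it replaces the theorems of Jungreis and Ratner. A
pigeonhole argument then finds the required sequence of reflections inside an
actual cycle. The only results on simplicial volume that we quote are the
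Gromov--Thurston formula and the description of simplices of nearly maximal
volume, both of which the earlier proofs also use.

Several ingredients are borrowed. The plan of propagating a nearly regular
simplex by reflections is that of \cite{Ju} and \cite{Ca}, and
Lemma~\ref{forbidden} is Calegari's argument. Reflections fixing one vertex are
used, measure--theoretically, in \cite{Ku}. Counting the simplices of small
volume in a triangulation or an integral cycle is the method of \cite{FFM} and
\cite{BFP}. The rescaling is a form of the classical argument for the density
of horospheres, a fact which goes back to Hedlund \cite{He}. We do not recover
Jungreis's equidistribution theorem, or the results of \cite{Ca} and \cite{Ku}
on laminations and cusped manifolds.

\section{Foliated norms}

\subsection{Transverse cycles}

Throughout, $M=\Gamma\backslash\H^n$ is a closed oriented hyperbolic manifold,
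$\F$ is a codimension $1$ foliation of $M$, and $\til\F$ is its lift to $\H^n$.
A closed hyperbolic surface has no such foliation, so we take $n\ge3$.
For an open half--space $H\subset\H^n$ we write $H_\infty$ for its open disk at
infinity. Thus $H\cup H_\infty$ is open in $\overline{\H^n}=\H^n\cup S^{n-1}_\infty$.

We use three standard facts of hyperbolic geometry. Every $\Gamma$--orbit in
$S^{n-1}_\infty$ is dense. Every open disk in $S^{n-1}_\infty$ contains both fixed
points of some loxodromic element of $\Gamma$. Finally, a divergent sequence of
isometries has a subsequence which converges to a constant map, locally
uniformly on the complement of one point of $\overline{\H^n}$.

\begin{defn}
The norm of a real singular chain $z=\sum a_i\sigma_i$ is $|z|=\sum|a_i|$. The
{\em Gromov norm} $\|[M]\|_G$ is the infimum of $|z|$ over fundamental cycles.
A singular simplex is {\em transverse} if the pullback of $\F$ is topologically
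conjugate to the foliation of the standard simplex by level sets of an affine
function. The {\em foliated Gromov norm} $\|([M],\F)\|_{FG}$ is the infimum of
$|z|$ over fundamental cycles made of transverse simplices.
\end{defn}

Pulling back means composing with the local transverse coordinates of $\F$. So,
after a homeomorphism of the simplex, these compositions have locally the same
level sets as an affine function. In particular, as in the proof in \cite{Ca},
a transverse simplex does not fold back along a leaf.

Since $\H^n$ is simply connected, $\til\F$ can be co--oriented. Call a path
{\em positive} if the co--oriented transverse coordinates are locally
non--decreasing along it. An affine function is constant or injective on each
straight segment, and so:
\begin{quote}
{\em Any two vertices of a lift of a transverse simplex are joined, in one order
or the other, by a positive path.}
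\end{quote}
This is the only property of transversality that we need.

\subsection{Separating leaves}

\begin{defn}
$\F$ is {\em asymptotically separated} if there are a leaf $\lambda$ of $\til\F$
and open half--spaces $H^+,H^-$ lying in different components of
$\H^n\setminus\lambda$.
\end{defn}

Such a leaf is automatically properly embedded. Indeed, split $\H^n\setminus\lambda$
into two non--empty relatively closed sets $A,B$. These are unions of leaves and
$A\cup B$ is dense, so $\overline A\cap\overline B$ is a non--empty union of
leaves contained in $\lambda$. Hence $\lambda=\overline A\cap\overline B$ is
closed, and closed leaves are properly embedded. In particular $\lambda$ has
exactly two sides.

\begin{defn}
A singular simplex in $M$ {\em joins $U$ to $V$} if one of its lifts to $\H^n$
has one vertex in $U$ and another in $V$.
\end{defn}

\begin{lem}\label{forbidden}
If $\F$ is asymptotically separated, there are open half--spaces $U,V$ such that
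no transverse simplex joins $U$ to $V$.
\end{lem}
\begin{proof}
Let $W$ be the open side of $\lambda$ containing $H^+$, and co--orient $\til\F$
so that $\lambda$ points into $W$. Near any point of $\lambda$ the set $W$ is
given by $t>0$ for a co--oriented transverse coordinate $t$. So a positive path
cannot leave $W$.

Take a loxodromic element of $\Gamma$ with both fixed points in $H^+_\infty$,
and let $\beta$ be a large even power of it. Then $\beta$ carries
$\H^n\setminus H^+$ into $H^+$; that is, $H^+\cup\beta H^+=\H^n$. Being a square,
$\beta$ preserves the co--orientation, so a positive path cannot leave $\beta W$
either. Put $U=H^-$ and $V=\beta H^-$. Then
$$U\subset\beta W\setminus W,\qquad V\subset W\setminus\beta W.$$
Hence no positive path runs from $U$ to $V$ or from $V$ to $U$.
\end{proof}

\section{Edges of efficient cycles}

\subsection{Simplices of large volume}

We regard a geodesic simplex as the ordered $(n+1)$--tuple of its vertices in
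$\overline{\H^n}$, and convergence means convergence of vertices. Let $v_n$ be the
volume of a regular ideal simplex. For a singular $n$--simplex $\sigma$ in $M$,
let $\vol(\sigma)$ be the signed volume of the geodesic simplex spanned by the
vertices of a lift. We quote the following two results.

\begin{thm}[Gromov, Thurston; see {\cite[Section C.4]{BP}}]\label{GT}
Every fundamental cycle $\sum a_i\sigma_i$ satisfies
$\sum a_i\vol(\sigma_i)=\vol(M)=v_n\|[M]\|_G$.
\end{thm}

\begin{thm}[{\cite{HM}, \cite[Proposition 3.14]{FFM}}]\label{HM}
Every geodesic simplex has volume at most $v_n$. If the volumes of geodesic
simplices $T_k$ tend to $v_n$, then $T_k=g_kS_k$, where $g_k\in\Isom(\H^n)$ and
$S_k$ converges to a regular ideal simplex.
\end{thm}

The order of the vertices plays no role here, since the symmetries of a regular
ideal simplex realize all permutations.

\begin{defn}
A geodesic simplex $T'$ is an {\em $i$--neighbor} of $T$ if they differ only in
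the $i$th vertex, the common vertices span a hyperplane, and the two $i$th
vertices lie strictly on opposite sides of it. For a regular ideal simplex $R$,
let $r_iR$ be its reflection in the face opposite the $i$th vertex. For a word
$w=i_1\dots i_m$ in the letters $0,\dots,n$, put $r_wR=r_{i_m}\cdots r_{i_1}R$.
\end{defn}

\begin{lem}\label{limit}
Suppose $T_k$ converges to a regular ideal simplex $R$, and $T_k'$ is an
$i$--neighbor of $T_k$ whose volume tends to $v_n$. Then $T_k'\to r_iR$.
\end{lem}
\begin{proof}
Write $T_k'=g_kS_k$ as in Theorem~\ref{HM}. The common face has $n\ge3$ vertices,
so the $g_k$ carry three sequences with distinct limits to three sequences with
distinct limits. Thus no subsequence of $g_k$ diverges, and every accumulation
point of $T_k'$ is a regular ideal simplex sharing its $i$th face with $R$.

The only such simplices are $R$ and $r_iR$. For if we put a vertex of the face
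at $\infty$, they correspond to the regular Euclidean simplices in $\R^{n-1}$
with a given facet. Convergence of a subsequence to $R$ would eventually put
$T_k'$ and $T_k$ on the same side of their common face. Hence $T_k'\to r_iR$.
\end{proof}

\subsection{Reflecting about a vertex}

\begin{lem}\label{reach}
Let $R$ be a regular ideal simplex and let $U,V$ be open half--spaces. There are
a word $w$ and an element $\gamma\in\Gamma$ such that $\gamma(r_wR)$ has one
vertex in $U_\infty$ and another in $V_\infty$.
\end{lem}
\begin{proof}
Use the upper half--space model, with the $0$th vertex of $R$ at $\infty$. The
other vertices span a regular Euclidean simplex in $\R^{n-1}$, say of inradius
$\rho$ and diameter $D$. The moves $r_1,\dots,r_n$ keep the vertex $\infty$ and
reflect the Euclidean simplex in its facets. Let $P\subset\R^{n-1}$ be the set
of all vertices of the Euclidean simplices obtained by sequences of these moves.

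We claim that every $x\in\R^{n-1}$ is within $2D$ of $P$. Let $s$ be one of these
simplices, and let $2s$ be its dilate by a factor $2$ about its center. If
$x\notin2s$, then $x$ lies at some distance $a>\rho$ beyond the hyperplane of a
facet of $s$. Reflecting $s$ in this facet lowers the squared distance from its
center to $x$ by
$$(a+\rho)^2-(a-\rho)^2=4a\rho>4\rho^2.$$
So after finitely many steps $x\in2s$, which proves the claim.

Let $h_k$ be the hyperbolic isometry $x\mapsto kx$. Since $M$ is compact, there
are $\gamma_k\in\Gamma$ such that $g_k=\gamma_kh_k$ stays in a compact subset of
$\Isom(\H^n)$. Pass to a subsequence with $g_k\to g$. The $\Gamma$--orbit of
$g(\infty)$ is dense, so after multiplying all the $\gamma_k$ on the left by one
element of $\Gamma$ we may assume $g(\infty)\in U_\infty$. Choose $x\in\R^{n-1}$
with $g(x)\in V_\infty$, and choose $p_k\in P$ within $2D$ of $kx$. Then
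$$\gamma_k(\infty)=g_k(\infty)\to g(\infty)\in U_\infty,\qquad
\gamma_k(p_k)=g_k(p_k/k)\to g(x)\in V_\infty.$$
For large $k$, take $\gamma=\gamma_k$ and any $w$ for which $\infty$ and $p_k$
are vertices of $r_wR$.
\end{proof}

\subsection{Integral cycles}

\begin{lem}\label{count}
Let $k\ge1$ and $\eta=k^{-1}(n+2)^{-k}$. Let $z$ be a fundamental cycle with
$(1-\eta)|z|<\|[M]\|_G$. Then there are geodesic simplices $T(w)$, one for each
word $w$ of length at most $k$, such that
\begin{enumerate}
\item up to order, the vertices of $T(w)$ are those of a lift of a simplex in
$\supp(z)$;
\item $T(w)$ has volume greater than $(1-1/k)v_n$;
\item $T(wi)$ is an $i$--neighbor of $T(w)$ whenever $w$ has length less than $k$.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem~\ref{GT}, the coefficients of $z=\sum a_i\sigma_i$ satisfy
$$\sum a_i\vol(\sigma_i)>(1-\eta)v_n\sum|a_i|.$$
This condition is open and invariant under positive scaling, and the cycles
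supported in $\supp(z)$ form a vector space defined by integral equations. So
some integral cycle supported in $\supp(z)$ satisfies it too. Write this cycle as
$\sum_{j=1}^Ne_j\tau_j$, where $e_j=\pm1$, terms may be repeated, and $N$ is its
norm. The numbers $d_j=1-e_j\vol(\tau_j)/v_n$ are non--negative, and
$\sum d_j<\eta N$. Call the $j$th term {\em bad} if $d_j\ge1/k$. There are fewer
than $k\eta N=N(n+2)^{-k}$ bad terms.

The $(n+1)N$ faces of the terms can be matched in pairs which cancel in the
boundary. Fix such a matching, and call passing across a matched pair a
{\em step}. At most $(n+2)^k$ terms are within $k$ steps of any given one. Hence
some term is not within $k$ steps of a bad term. Lift it to $\H^n$, and let
$T(\emptyset)$ be its tuple of vertices.

Given $T(w)$, step across the face opposite its $i$th vertex, and lift the new
term so that the two lifts share that face. Let $T(wi)$ be obtained from $T(w)$
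by replacing the $i$th vertex with the remaining vertex of the new lift. Then (1)
holds, and (2) holds because we never reach a bad term.

For (3), let $e\tau$ and $e'\tau'$ be the two terms. Let $y$ be the ordered tuple
of vertices of the shared face, and let $x,x'$ be the remaining vertices. Signed
volume is alternating and the two faces cancel, so for a single sign $c=\pm1$ we
have
$$e\vol(\tau)=c\,\vol(x,y),\qquad e'\vol(\tau')=-c\,\vol(x',y).$$
Both numbers are positive, since neither term is bad. Thus $x$ and $x'$ lie
strictly on opposite sides of the hyperplane spanned by $y$.
\end{proof}

\subsection{The strict inequality}

\begin{thm}\label{edges}
Let $M^n$ be closed, oriented and hyperbolic, with $n\ge3$, and let $U,V$ be open
half--spaces in $\H^n$. There is an $\epsilon>0$ such that every fundamental cycle
of norm less than $\|[M]\|_G+\epsilon$ contains a simplex joining $U$ to $V$.
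\end{thm}
\begin{proof}
Suppose not. Then for every $k$ we can apply Lemma~\ref{count} to a cycle with no
simplex joining $U$ to $V$. Call the resulting simplices $T_k(w)$.

Write $T_k(\emptyset)=g_kS_k$ as in Theorem~\ref{HM}. Translating the whole $k$th
family by an element of $\Gamma$, we may keep $g_k$ in a compact set. So along a
subsequence $T_k(\emptyset)$ converges to a regular ideal simplex $R$. By
Lemma~\ref{limit} and induction on the length of $w$, we have $T_k(w)\to r_wR$
for each fixed word $w$.

Now take $w$ and $\gamma$ from Lemma~\ref{reach}. For large $k$ in the
subsequence, $\gamma T_k(w)$ has one vertex in $U$ and another in $V$. This is a
contradiction.
\end{proof}

\begin{thm}[Calegari]\label{main}
If $\F$ is an asymptotically separated foliation of a closed oriented hyperbolic
manifold $M^n$, then
$$\|[M]\|_G<\|([M],\F)\|_{FG}.$$
\end{thm}
\begin{proof}
Take $U,V$ from Lemma~\ref{forbidden}, and $\epsilon$ from Theorem~\ref{edges}.
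Every transverse fundamental cycle has norm at least $\|[M]\|_G+\epsilon$.
\end{proof}

\begin{rmk}
Theorem~\ref{edges} also gives Jungreis's inequality \cite{Ju}
$$\|[X,\partial X]\|_G>\vol(X)/v_n$$
for a compact oriented hyperbolic manifold $X^n$, $n\ge3$, with non--empty
geodesic boundary. Let $M$ be the double of $X$, and let $U,V$ be the two sides
of a lift of a component of $\partial X$. A relative fundamental cycle of $X$,
minus its mirror image, is a fundamental cycle of $M$ with no simplex joining
$U$ to $V$. Hence $2\|[X,\partial X]\|_G\ge2\vol(X)/v_n+\epsilon$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BP} R. Benedetti and C. Petronio, {\em Lectures on hyperbolic geometry},
Universitext, Springer, 1992.

\bibitem{BFP} M. Bucher, R. Frigerio and C. Pagliantini, {\em A quantitative
version of a theorem by Jungreis}, arXiv:1503.03837.

\bibitem{Ca} D. Calegari, {\em The Gromov norm and foliations}, Geom. Funct.
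Anal. {\bf 10} (2000), 1423--1447; arXiv:math/0007120.

\bibitem{FFM} S. Francaviglia, R. Frigerio and B. Martelli, {\em Stable
complexity and simplicial volume of manifolds}, J. Topol. {\bf 5} (2012),
977--1010; arXiv:1201.0660.

\bibitem{FGM} R. Frigerio, E. Grammatica and B. Martelli, {\em Efficient cycles
of hyperbolic manifolds}, arXiv:2309.17198.

\bibitem{HM} U. Haagerup and H. Munkholm, {\em Simplices of maximal volume in
hyperbolic $n$--space}, Acta Math. {\bf 147} (1981), 1--11.

\bibitem{He} G. Hedlund, {\em Fuchsian groups and transitive horocycles}, Duke
Math. J. {\bf 2} (1936), 530--542.

\bibitem{Ju} D. Jungreis, {\em Chains that realize the Gromov invariant of
hyperbolic manifolds}, Ergodic Theory Dynam. Systems {\bf 17} (1997), 643--648.

\bibitem{Ku} T. Kuessner, {\em Efficient fundamental cycles of cusped hyperbolic
manifolds}, Pacific J. Math. {\bf 211} (2003), 283--313; arXiv:math/0007003.

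\bibitem{Th} W. Thurston, {\em The geometry and topology of three--manifolds},
Princeton lecture notes, 1980, Chapter 6.

\end{thebibliography}

\end{document}
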